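\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\RR}{\mathbf{R}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\Ss}{\mathbf{S}}
\newcommand{\eps}{\epsilon}
\newcommand{\tc}{\operatorname{tc}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\Tan}{\operatorname{Tan}}
\newcommand{\artanh}{\operatorname{artanh}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{remark*}{Remark}

\title[Total Boundary Curvature and Topology]{Heights of Homology Classes and Total Boundary Curvature of Minimal Surfaces in Every Codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}


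\begin{document}

\begin{abstract}
Let $M$ be a compact minimal surface in $\RR^n$, of any genus and possibly non-orientable, whose boundary is a smooth simple closed curve $\Gamma$. For $n=3$, White proved that $M$ is a disk if the total curvature of $\Gamma$ is at most $3\pi$. We raise that threshold to $3.615\pi$. We also show that, for every $n$, the surface is a disk if the total curvature is less than $3.42\pi$. For $n\ge 4$, the best possible threshold is less than $3.83\pi$.

The proofs use the min-max values of the linear function $x\mapsto v\cdot x$ on the homology classes of $M$. We show that their sum is a subharmonic function of $v$, and that its even part vanishes identically only when $M$ is a disk.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $\Gamma$ be a smooth simple closed curve in $\RR^n$, and let $M$ be a compact, possibly branched minimal surface with boundary $\Gamma$. Ekholm, White, and Wienholtz~\cite[Theorem~3.2]{EWW} proved that if the total curvature $\tc(\Gamma)$ is at most $4\pi$, then $M$ is a smoothly embedded manifold-with-boundary. They also found minimal M\"obius strips in $\RR^3$ with $\tc(\Gamma)<4\pi$, and they asked how small the total boundary curvature of a non-orientable minimal surface can be.

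This paper concerns the following constants:
\begin{enumerate}
\item the infimum $\kappa_n$ of $\tc(\Gamma)$ over all such $M\subset \RR^n$ that are not disks;
\item the infimum $\kappa'$ of $\tc(\Gamma)$ over all such $M\subset\RR^3$ that are orientable and are not disks.
\end{enumerate}
Thus $\kappa_n\le\kappa_3<4\pi$ and $\kappa_3\le \kappa'$. It is conjectured that $\kappa'=4\pi$; see~\cite{EWW, white}. For curves on the boundary of a convex body, the conjecture follows from work of Nitsche~\cite{nitsche} and Meeks--Yau~\cite{meeks-yau}.

For general curves, the best lower bounds that we know of in the literature are those of White~\cite{white}:
\[
 \kappa_3\ge 3\pi, \qquad \kappa'\ge (2\pi)^{3/2}e^{-1/2}\approx 3.04\pi.
\]
His proofs analyze singularities of mean curvature flow, and they use codimension one.

We show (Theorem~\ref{main-3}) that
\[
   \kappa'\ge \kappa_3> 3.615\pi.
\]
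We also show (Theorem~\ref{main-n}) that
\[
   \kappa_n\ge 3.42\pi \quad\text{for every $n$}.
\]
An explicit M\"obius strip gives $\kappa_n<3.83\pi$ for $n\ge4$ (Remark~\ref{example}). As an application, mean curvature flow of any embedded M\"obius strip in $\RR^3$ with total boundary curvature at most $3.615\pi$ has a boundary singularity (Corollary~\ref{flow}).

We do not determine $\kappa_n$, and we do not prove that $\kappa'=4\pi$. Remark~\ref{limit} explains where the method stops.

The idea is to associate to $M$ a function $f:\RR^n\to[0,\infty)$ that is even and homogeneous of degree one. For topological reasons, $f(v)=0$ whenever $x\mapsto v\cdot x$ has only one local maximum on $\Gamma$. Because $M$ is minimal, $f$ is subharmonic, and it is not identically zero unless $M$ is a disk. The isoperimetric inequality in projective space then forces $f$ to be positive in most directions. By Milnor's integral-geometric formula, the total curvature of $\Gamma$ must be large.

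\section{Heights of Homology Classes}\label{heights-section}

In Sections~\ref{heights-section}--\ref{nonzero-section}, $N$ is a smoothly embedded minimal surface without boundary in $\RR^n$, not necessarily complete. Thus $N$ is real analytic. We let $M\subset N$ be a compact, connected region whose boundary $\Gamma$ is a single real analytic simple closed curve. We write
\[
   h_v(x)=v\cdot x, \qquad R=\max_{x\in M}|x|.
\]

All homology is with mod $2$ coefficients. Let
\[
   H=H_1(M,\Gamma), \qquad \beta=\dim H.
\]
Since $\Gamma$ is connected, the natural map $H_1(M)\to H$ is an isomorphism, and we identify the two spaces. The intersection form on $H$ is nondegenerate, and $\beta=0$ if and only if $M$ is a disk.

\begin{definition}
The {\bf height} of a nonzero class $\alpha\in H$ in the direction $v\in\RR^n$ is
\[
   c_\alpha(v)=\sup_{\zeta}\,\min_{\zeta}h_v,
\]
where $\zeta$ ranges over the relative $1$-cycles of $(M,\Gamma)$ that represent $\alpha$. We let
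\begin{align}
   B(v)&=\max\Big\{ \sum_{i=1}^\beta c_{\alpha_i}(v): \text{$\alpha_1,\dots,\alpha_\beta$ is a basis of $H$}\Big\}, \label{B-def}\\
   f(v)&=B(v)+B(-v). \label{f-def}
\end{align}
\end{definition}

Each $c_\alpha$ is $R$-Lipschitz and positively homogeneous of degree one. Hence $B$ and $f$ are also Lipschitz and homogeneous of degree one.

Since $c_{\alpha+\alpha'}\ge\min\{c_\alpha,c_{\alpha'}\}$, the sets
\[
   F_t(v)=\{0\}\cup\{\alpha\ne 0: c_\alpha(v)\ge t\}
\]
form a decreasing family of subspaces of $H$. Let $\tau_1(v)\ge\dots\ge\tau_\beta(v)$ be the levels at which the dimension jumps:
\[
   \tau_i(v)=\max\{t:\dim F_t(v)\ge i\}.
\]
If a basis is listed in order of decreasing height, then $c_{\alpha_i}(v)\le\tau_i(v)$ for each $i$. Equality holds for a basis adapted to the subspaces $F_t(v)$. Therefore
\begin{equation}\label{B-sum}
   B(v)=\sum_{i=1}^\beta\tau_i(v),
\end{equation}
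and the heights of any basis that attains the maximum in~\eqref{B-def} are the numbers $\tau_i(v)$ in some order.

\begin{proposition}\label{duality}
The function $f$ is nonnegative. If $f(v)>0$, then $h_v|\Gamma$ has at least two local maxima.
\end{proposition}

\begin{proof}
By~\eqref{B-sum},
\begin{equation}\label{f-integral}
   f(v)=\int_{-\infty}^\infty \big(\dim F_t(v)+\dim F_{-t}(-v)-\beta\big)\,dt.
\end{equation}
Almost every $t$ is a regular value of $h_v|M$ and of $h_v|\Gamma$, and is different from the numbers $\tau_i(v)$ and $-\tau_i(-v)$. Fix such a $t$, and let
\[
   M^+=M\cap\{h_v\ge t\}, \qquad M^-=M\cap\{h_v\le t\}, \qquad \Gamma^\pm=\Gamma\cap M^\pm.
\]
Then $F_t(v)$ and $F_{-t}(-v)$ are the images in $H$ of $H_1(M^+,\Gamma^+)$ and $H_1(M^-,\Gamma^-)$. Let $A$ be the image of $H_1(M^-)$.

By excision, the triple $(M,\Gamma\cup M^+,\Gamma)$ gives an exact sequence
\[
   H_1(M^+,\Gamma^+)\to H\to H_1(M^-,\partial M^-).
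\]
The intersection pairing makes the last space dual to $H_1(M^-)$. Thus $F_t(v)$ consists of the classes that have intersection number $0$ with every class in $A$, and so
\[
   \dim F_t(v)=\beta-\dim A.
\]
Hence the integrand in~\eqref{f-integral} is $\dim F_{-t}(-v)-\dim A$. This is nonnegative because $A\subset F_{-t}(-v)$.

If $h_v|\Gamma$ has only one local maximum, then $\Gamma^-$ is connected or empty. In that case $H_1(M^-)\to H_1(M^-,\Gamma^-)$ is surjective, so the integrand is $0$.
\end{proof}

Let $\sigma$ be the rotationally invariant probability measure on the unit sphere $\Ss^{n-1}$.

\begin{corollary}\label{milnor-corollary}
$\tc(\Gamma)\ge 2\pi\big(1+\sigma\{f>0\}\big)$.
\end{corollary}

\begin{proof}
By~\cite[Theorem~3.1]{milnor}, $\tc(\Gamma)=2\pi\int m\,d\sigma$, where $m(v)$ is the number of local maxima of $h_v|\Gamma$. We have $m\ge1$ everywhere, and $m\ge2$ where $f>0$.
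\end{proof}

\begin{remark*}
The numbers $\tau_i(v)$ and the use of duality are familiar from extended persistent homology~\cite{CEH}. Studying a minimal surface through the level sets of linear functions goes back to Rad\'o; see~\cite{HMW} for a modern account.
\end{remark*}

\section{Subharmonicity}

A point $x\in N$ is a critical point of $h_v|N$ if and only if $v\perp\Tan(N,x)$. The Hessian there is the shape operator $S_v$, which has trace $0$. So either $S_v=0$, or $x$ is a nondegenerate saddle.

Suppose that $p\in M$ is a nondegenerate saddle of $h_{v_0}|N$. For $v$ near $v_0$, the function $h_v|N$ has a unique critical point $x(v)$ near $p$, and it depends smoothly on $v$. We call
\[
   \psi(v)=v\cdot x(v)
\]
the {\bf saddle function} of $p$. For $n=3$, the next lemma is the classical equation for the support function of a minimal surface.

\begin{lemma}\label{saddle-lemma}
A saddle function satisfies $\nabla\psi(v)=x(v)$, $\Delta\psi=0$, and $D^2\psi\ne0$.
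\end{lemma}

\begin{proof}
The derivatives of $x(v)$ are tangent to $N$, hence perpendicular to $v$. Thus $\nabla\psi=x$. Differentiating the condition $v\perp\Tan(N,x(v))$ gives
\[
   D^2\psi=Dx=-S_v^{-1}\circ\Pi,
\]
where $\Pi$ is orthogonal projection onto $\Tan(N,x(v))$. If the eigenvalues of $S_v$ are $\pm k$, then the nonzero eigenvalues of $D^2\psi$ are $\mp1/k$.
\end{proof}

Let $Z$ be the set of $v\in\RR^n$ such that $h_v|N$ has a degenerate critical point in $M$. Since $M$ is compact, $Z$ is a closed cone.

\begin{lemma}\label{polar-lemma}
Suppose that $u$ is subharmonic on $\RR^n\setminus Z$ and is bounded on bounded sets. Then $Z$ has measure $0$, and
\[
  v\mapsto \limsup_{w\to v,\, w\notin Z}u(w)
\]
is a subharmonic extension of $u$ to $\RR^n$.
\end{lemma}

\begin{proof}
The set $Z$ is the image, under the proper map $(x,v)\mapsto v$, of the semianalytic set
\[
   \{(x,v)\in M\times\RR^n : v\perp \Tan(N,x),\ S_v=0\}.
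\]
Along a smooth curve $(x(s),v(s))$ in that set, the tangential part of $v'$ is $-S_vx'=0$. So the map has rank at most $n-2$ on every stratum. By stratification~\cite{BM}, $Z$ is a countable union of submanifolds of dimension at most $n-2$. Hence $Z$ is a closed polar set, and the assertion is the removable singularity theorem for such sets~\cite[Chapter~5]{AG}.
\end{proof}

\begin{proposition}\label{basis-proposition}
Let $v_0\notin Z$. Then there are a basis $\alpha_1,\dots,\alpha_\beta$ of $H$ and harmonic functions $\psi_1,\dots,\psi_\beta$ on a ball centered at $v_0$ such that
\[
   c_{\alpha_i}\ge\psi_i \quad\text{and}\quad \psi_i(v_0)=\tau_i(v_0).
\]
Furthermore, for each $i$, one of the following holds:
\begin{enumerate}[\upshape (i)]
\item\label{saddle-item} $\psi_i$ is the saddle function of a point of $M$.
\item\label{strict-item} $c_{\alpha_i}>\psi_i$ at points arbitrarily close to $v_0$.
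\end{enumerate}
\end{proposition}

\begin{proof}
Write $h=h_{v_0}$. The critical points of $h|N$ in $M$ are nondegenerate saddles, so there are finitely many of them. By the maximum principle, $h|\Gamma$ is not constant. Since it is analytic, it too has finitely many critical points.

Fix a level $t$, and let
\[
   M_{>}=M\cap\{h>t\}, \qquad M_{\ge}=M\cap\{h\ge t\}.
\]
Let $F_>=\bigcup_{s>t}F_s(v_0)$. This is the space of classes represented by relative cycles in $M_>$. Let $P$ be the finite set of points in $M\cap\{h=t\}$ that are critical for $h|N$ or for $h|\Gamma$.

By~\cite{lojasiewicz}, we can triangulate $M$ so that $\Gamma$, $M_\ge$, $M\cap\{h=t\}$, and $P$ are subcomplexes. By a {\bf sector} at $p\in P$, we mean a component of the intersection of $M_>$ with a small conical neighborhood of $p$. If $p\notin\Gamma$, there are exactly two sectors at $p$.

Every component of $M_>$ meets $\Gamma$, since $h$ has no interior local maximum. So for each sector $S$ at $p$, we can choose a path $\gamma_S$ that starts at $p$, enters $S$, and continues within $M_>$ to a point of $\Gamma$. If $S$ meets $\Gamma$, we choose $\gamma_S$ to lie in $\Gamma$. Otherwise, the choice is arbitrary for the moment.

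\begin{claim}\label{span-claim}
The space $F_t(v_0)$ is spanned by $F_>$ together with the classes of the following relative cycles:
\begin{enumerate}[\upshape (a)]
\item $\gamma_S+\gamma_{S'}$, where $S$ and $S'$ are the two sectors at a point of $P\setminus\Gamma$;
\item $\gamma_S$, where $S$ is a sector at a point of $P\cap\Gamma$ and $S$ is disjoint from $\Gamma$.
\end{enumerate}
\end{claim}

\begin{proof}[Proof of Claim~\ref{span-claim}]
These cycles lie in $M_\ge$, so their classes are in $F_t(v_0)$.

Conversely, let $\alpha\in F_t(v_0)$. Then $\alpha$ has a representative in every neighborhood of $M_\ge$. A regular neighborhood deformation retracts onto $M_\ge$, with points of $\Gamma$ staying in $\Gamma$. Thus $\alpha$ is represented by a sum of edges in $M_\ge$.

Choose a smooth vector field $Y$ on $M$, tangent to $\Gamma$, that vanishes at the critical points of $h|N$ and of $h|\Gamma$ and that satisfies $Yh>0$ elsewhere. (In collar coordinates $(s,y)$ with $y\ge0$, use $h_s\partial_s+yh_y\partial_y$, and patch this to $\nabla h$ by a partition of unity.) Move the edges by the flow of $Y$. Afterward they lie in $M_>$, except for endpoints in $P$.

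For each end of an edge that leaves a point $p\in P$ through a sector $S$, add a copy of $\gamma_S$. Near $p$, we can replace the edge and that copy by a shortcut within $S$. This changes the chain by a small loop, which is null-homologous in $M$. The result of all these changes is a relative cycle in $M_>$.

It remains to identify what we added. The paths $\gamma_S$ that lie in $\Gamma$ contribute nothing. At a point of $P\setminus\Gamma$ the number of ends of edges is even, so the two sectors occur the same number of times mod $2$. Thus we added a sum of cycles of types (a) and (b).
\end{proof}

Let $\alpha\ne0$ be the class of a cycle of type (a) or (b), and let $p$ be its lowest point. We now specify the paths $\gamma_S$ near $p$, and we find a harmonic function $\psi\le c_\alpha$ near $v_0$ with $\psi(v_0)=t$.

{\bf Case 1}: $p\notin\Gamma$. Choose the two paths so that they fit together to form a path $\gamma$ that is smooth near $p$ and tangent there to the positive eigenspace of the Hessian of $h$. For $v$ near $v_0$, make a $C^2$-small change of $\gamma$ near $p$ so that it passes through the saddle $x(v)$. On a short arc of fixed size around $x(v)$, the function $h_v$ is strictly convex along the new path and has a critical point at $x(v)$. On the rest of the path, $h_v\ge t+\eps$, with $\eps>0$ independent of $v$. So the minimum of $h_v$ on the path is attained at $x(v)$. Hence $c_\alpha\ge\psi$, where $\psi$ is the saddle function of $p$.

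{\bf Case 2}: $p\in\Gamma$, and $p$ is a critical point of $h|N$. Near $p$, the set $N\cap\{h>t\}$ consists of two opposite curvilinear quadrants. Since $S$ is disjoint from $\Gamma$, it is the whole of one of them. In particular, the axis of that quadrant is transverse to $\Gamma$. Let $\gamma_S$ start smoothly along the axis, and prolong it a little beyond $p$ into $N\setminus M$. Now perturb the path as in Case 1, and discard the initial piece that lies outside $M$. What is left represents $\alpha$. So again $c_\alpha\ge\psi$, where $\psi$ is the saddle function of $p$.

{\bf Case 3}: $p\in\Gamma$, and $p$ is not a critical point of $h|N$. In collar coordinates, $h_s(p)=0$ and $h_y(p)\ne0$. If $h_y(p)$ were negative, every sector at $p$ would meet $\Gamma$. So $h_y(p)>0$, and $S$ is the only sector at $p$. Let $\gamma_S$ start smoothly in the direction $\partial_y$.

By a $C^1$-small change of $\gamma_S$, we can move its initial point to any $q\in\Gamma$ close to $p$. For $v$ near $v_0$, the minimum of $h_v$ on the resulting path is attained at $q$. Thus
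\[
   c_\alpha(v)\ge v\cdot q \quad\text{for all $v$ near $v_0$ and all $q\in\Gamma$ near $p$}.
\]
Let $\psi(v)=v\cdot p$. Then $c_\alpha\ge\psi$ near $v_0$, and the inequality is strict unless $v$ is perpendicular to $\Gamma$ at $p$. So alternative~\eqref{strict-item} holds.

Finally, for each $t$ among the numbers $\tau_i(v_0)$, Claim~\ref{span-claim} lets us choose classes of types (a) and (b) that give a basis of $F_t(v_0)/F_>$. Together they form the desired basis of $H$.
\end{proof}

\begin{theorem}\label{subharmonic-theorem}
The functions $B$ and $f$ are subharmonic on $\RR^n$, and
\begin{equation}\label{rayleigh}
   \int_{\Ss^{n-1}}|\nabla^{\Ss}f|^2\,d\sigma\le(n-1)\int_{\Ss^{n-1}}f^2\,d\sigma.
\end{equation}
\end{theorem}

\begin{proof}
Let $v_0\notin Z$. By~\eqref{B-def}, \eqref{B-sum}, and Proposition~\ref{basis-proposition},
\begin{equation}\label{touching}
   B\ge\sum_i c_{\alpha_i}\ge\sum_i\psi_i
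\end{equation}
near $v_0$, with equality at $v_0$. Hence $B(v_0)$ is at most the average of $B$ over each sufficiently small sphere centered at $v_0$. Thus $B$ is subharmonic on $\RR^n\setminus Z$. Since $B$ is continuous, it is subharmonic on $\RR^n$ by Lemma~\ref{polar-lemma}. By~\eqref{f-def}, so is $f$.

By homogeneity, $\Delta^{\Ss}f+(n-1)f\ge0$ weakly on the sphere. Using the nonnegative Lipschitz function $f$ as a test function gives~\eqref{rayleigh}.
\end{proof}

\section{A Characterization of Disks}\label{nonzero-section}

\begin{theorem}\label{nonzero-theorem}
If $f$ is identically $0$, then $M$ is a disk.
\end{theorem}

\begin{proof}
Suppose that $f\equiv0$ and that $\beta\ge1$. Then $B(v)=-B(-v)$, so $B$ is superharmonic as well as subharmonic. Thus $B$ is harmonic.

Let $v_0\notin Z$. By the strong maximum principle, equality holds in~\eqref{touching} throughout a ball centered at $v_0$. In particular, $c_{\alpha_i}=\psi_i$ on that ball for each $i$. This rules out alternative~\eqref{strict-item} of Proposition~\ref{basis-proposition}, so each $\psi_i$ is a saddle function. Also, the basis $\alpha_1,\dots,\alpha_\beta$ attains the maximum in~\eqref{B-def} at every point of the ball. Therefore
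\[
   \sum_i\tau_i^2=\sum_i\psi_i^2
\]
on the ball.

It follows that
\[
   G=\frac12\,\Delta\Big(\sum_i\tau_i^2\Big)
\]
is a well-defined smooth function on $\RR^n\setminus Z$, homogeneous of degree $0$. Near $v_0$, we have $G=\sum_i|\nabla\psi_i|^2$. So by Lemma~\ref{saddle-lemma},
\begin{equation}\label{G-facts}
   0\le G(v_0)\le\beta R^2, \qquad \Delta G(v_0)=2\sum_i|D^2\psi_i(v_0)|^2>0.
\end{equation}

By Lemma~\ref{polar-lemma}, $G$ extends to a subharmonic function on $\RR^n$, and the extension is homogeneous of degree $0$. Being upper semicontinuous, it attains a maximum on the unit sphere. That is also its maximum on $\RR^n\setminus\{0\}$, so it is constant there. This contradicts~\eqref{G-facts}.
\end{proof}

\section{A Faber--Krahn Inequality for Even Functions}

In this section, $(X,\mu)$ is either $(\Ss^{n-1},\sigma)$ or $\RR^n$ with the standard Gaussian probability measure. We write $P(E)$ for the perimeter of $E\subset X$, weighted by the density of $\mu$. We say that $E$ is {\bf symmetric} if $E=-E$.

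\begin{lemma}\label{faber-krahn}
Let $J$ be a positive, lower semicontinuous, piecewise continuous function on $(0,1)$ such that
\begin{equation}\label{profile}
   P(E)\ge J(\mu(E))
\end{equation}
for every symmetric region $E$ with nonempty, compact, smooth boundary. Let $\lambda>0$ and $0<a_1<1$. Suppose there is a concave, piecewise $C^2$ function $K$ on $(0,a_1)$ such that
\begin{equation}\label{K-conditions}
   K>0, \qquad K'>0, \qquad J^2K''+\lambda K\le0.
\end{equation}
If $f\ge0$ is an even Lipschitz function on $X$, not identically $0$, with
\[
   \int|\nabla f|^2\,d\mu\le\lambda\int f^2\,d\mu,
\]
then $\mu\{f>0\}\ge a_1$.
\end{lemma}

\begin{proof}
By approximation, \eqref{profile} holds for symmetric sets of finite perimeter. Let $a(t)=\mu\{f>t\}$, and let $u:(0,1)\to[0,\infty)$ be the decreasing rearrangement of $f$. We use the usual P\'olya--Szeg\H{o} argument. Since $f$ is Lipschitz, the coarea formula and~\eqref{profile} show that $u$ is locally Lipschitz. By the Cauchy--Schwarz inequality,
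\[
   J(a(t))^2\le |a'(t)|\,\Big|\frac{d}{dt}\int_{\{f>t\}}|\nabla f|^2\,d\mu\Big|
\]
for almost all $t$ in the range of $f$. Dividing by $|a'(t)|$ and integrating gives
\begin{equation}\label{one-dim}
   \int_0^1J^2(u')^2\le\int|\nabla f|^2\,d\mu\le\lambda\int_0^1u^2.
\end{equation}

Suppose that $a_0:=\mu\{f>0\}<a_1$. Note that $a_0>0$ and that $u=0$ on $[a_0,1)$. The function $y=\lambda K/K'$ is positive and increasing, and it is bounded on $(0,a_0]$. By~\eqref{K-conditions},
\[
   y'\ge\lambda+\frac{y^2}{J^2}
\]
away from its jumps. We expand a square and integrate by parts. The jumps of $y$ and the boundary term at $\eps$ have the favorable sign, so
\begin{align*}
   \int_\eps^{a_0}\Big(Ju'+\frac{yu}J\Big)^2
   &\le\int_\eps^{a_0}\Big(J^2(u')^2-\Big(y'-\frac{y^2}{J^2}\Big)u^2\Big) \\
   &\le\int_\eps^{a_0}\big(J^2(u')^2-\lambda u^2\big).
\end{align*}
Letting $\eps\to0$ and using~\eqref{one-dim}, we see that $u'=-yu/J^2$ on $(0,a_0)$. Since $u(a_0)=0$, this forces $u\equiv0$, a contradiction.
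\end{proof}

\begin{remark*}
Symmetrization on the sphere of normal directions is the method of the Barbosa--do~Carmo stability theorem~\cite{BdC}. Without evenness, it would show only that the function~\eqref{f-def} is positive on half of the sphere, and Corollary~\ref{milnor-corollary} would give $3\pi$. Rearrangement of even functions by means of the isoperimetric inequality in projective space is used for a different purpose in~\cite{WYY}.
\end{remark*}

\section{Surfaces in Three-Space}

Let
\[
   L(a)=\artanh a+\frac23-\frac12\log3,
\]
so that $L(1/2)=2/3$. Let $a_*$ be the unique number in $(1/2,1)$ for which $a_*L(a_*)=1$. Since $L(0.8075)<1.2372$ and $1/0.8075>1.2383$, we have
\[
   a_*>0.8075.
\]

\begin{theorem}\label{main-3}
Let $\Gamma$ be a smooth simple closed curve in $\RR^3$. If $\Gamma$ bounds a compact minimal surface $M$ other than a disk, then
\[
   \tc(\Gamma)\ge2\pi(1+a_*)>3.615\pi.
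\]
\end{theorem}

\begin{proof}
It suffices to treat the case $\tc(\Gamma)\le4\pi$. Then $M$ is smoothly embedded up to the boundary~\cite[Theorem~3.2]{EWW}. It is connected, since each component has boundary. Push $\Gamma$ slightly into $M$, and approximate the result in $C^2$ by a real analytic curve in the interior of $M$. The new curve bounds a region diffeomorphic to $M$, and its total curvature is as close as we like to $\tc(\Gamma)$. So we may assume that $M$ is as in Section~\ref{heights-section}.

\begin{claim}\label{sphere-claim}
On $(\Ss^2,\sigma)$, inequality~\eqref{profile} holds with
\[
   J(a)^2=\min\{a(2-a),\,1-a^2\}.
\]
\end{claim}

\begin{proof}[Proof of Claim~\ref{sphere-claim}]
Let $E$ be a symmetric region with smooth boundary, and let $a=\sigma(E)$. Any two homotopically nontrivial loops in the projective plane intersect. So $E$ and its complement cannot both have a symmetric component. Thus one of them is a disjoint union $E'\cup(-E')$, where $E'$ has area $2\pi b$ and $b$ is $a$ or $1-a$. By the isoperimetric inequality in $\Ss^2$, the length of $\partial E'$ is at least $2\pi\sqrt{b(2-b)}$. Hence $P(E)\ge\sqrt{b(2-b)}\ge J(a)$.
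\end{proof}

Let
\[
   K(a)=\begin{cases}
      a(2-a) &\text{if $a\le1/2$},\\[2pt]
      \frac34\big(a+(1-a^2)L(a)\big) &\text{if $a\ge1/2$}.
   \end{cases}
\]
For $a\ge1/2$, we have
\[
   K'=\frac32\big(1-aL(a)\big), \qquad K''=-\frac{2K}{1-a^2}.
\]
Both formulas for $K$ give $K(1/2)=3/4$ and $K'(1/2)=1$. Thus $K$ is positive and concave, $J^2K''+2K=0$, and $K'>0$ on $(0,a_*)$.

By Proposition~\ref{duality} and Theorems~\ref{subharmonic-theorem} and~\ref{nonzero-theorem}, we can apply Lemma~\ref{faber-krahn} to $f|\Ss^2$ with $\lambda=2$. Hence $\sigma\{f>0\}\ge a_*$, and the theorem follows from Corollary~\ref{milnor-corollary}.
\end{proof}

\begin{remark}\label{limit}
Little is lost in the symmetrization. Consider the positive part of the support function of the catenoid:
\[
   v\mapsto|v|\,(1-s\artanh s)^+, \qquad s=v_3/|v|.
\]
It is even, homogeneous of degree one, and subharmonic. The set where it is positive has $\sigma$-measure $s_0=0.8335\dots$, where $s_0\artanh s_0=1$. So those properties of $f$ alone cannot give a bound better than $2\pi(1+s_0)\approx3.667\pi$. A proof that $\kappa'=4\pi$ would have to use orientability, which plays no role here.
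\end{remark}

\section{Arbitrary Codimension}

To get a bound independent of $n$, we work with the Gaussian measure $\mu$ on $\RR^n$. Define $I:(0,1]\to\RR$ by
\[
   I(b)=\sqrt{2/\pi}\,e^{-r^2/2}, \quad\text{where}\quad b=\sqrt{2/\pi}\int_r^\infty e^{-s^2/2}\,ds.
\]
Then $I'(b)=r$ and $I''=-1/I$. Let $b_0$ be the value of $b$ for $r=1.3$. To five decimal places,
\begin{equation}\label{table}
   b_0=0.19360, \qquad I(b_0)=0.34274.
\end{equation}
Let
\begin{equation}\label{gauss-J}
   J(a)=\begin{cases}
      I(a) &\text{if $a<b_0$},\\[2pt]
      \frac3{\sqrt2}\,a(1-a) &\text{if $a\ge b_0$}.
   \end{cases}
\end{equation}
This function jumps down at $b_0$, so it is lower semicontinuous. In Appendix~\ref{appendix}, we deduce from a theorem of Viana that it satisfies~\eqref{profile}.

\begin{theorem}\label{main-n}
Let $\Gamma$ be a smooth simple closed curve in $\RR^n$. If $\Gamma$ bounds a compact minimal surface $M$ other than a disk, then
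\[
   \tc(\Gamma)\ge3.42\pi.
\]
\end{theorem}

\begin{proof}
As in the proof of Theorem~\ref{main-3}, we may assume that $M$ is as in Section~\ref{heights-section}. By Theorem~\ref{nonzero-theorem}, $f$ is not identically $0$. By homogeneity and~\eqref{rayleigh},
\[
   \int_{\RR^n}|\nabla f|^2\,d\mu=\int\big(|\nabla^{\Ss}f|^2+f^2\big)\,d\sigma
   \le n\int f^2\,d\sigma=\int_{\RR^n}f^2\,d\mu,
\]
and $\mu\{f>0\}=\sigma\{f>0\}$. In view of Corollary~\ref{milnor-corollary}, Lemma~\ref{faber-krahn}, and Proposition~\ref{gauss-proposition}, it suffices to find a concave $K$ that satisfies~\eqref{K-conditions} with $\lambda=1$ and $a_1=0.71$.

Let $K=I$ on $(0,b_0]$. For $a\ge b_0$, let
\[
   K(a)=C\big(a^{2/3}(1-a)^{1/3}-0.16\,a^{1/3}(1-a)^{2/3}\big),
\]
where $C>0$ is chosen to make $K$ continuous. Each of the two terms solves $\frac92a^2(1-a)^2K''=-K$. Thus $J^2K''+K=0$ on both intervals.

For $a>b_0$, we have
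\begin{equation}\label{log-derivative}
   \frac{K'}K=\frac1{3a(1-a)}\Big(2-3a+\frac{0.16}{z-0.16}\Big), \qquad z=\Big(\frac a{1-a}\Big)^{1/3}.
\end{equation}
At $a=b_0$, we have $z=0.6215\dots$. In particular, $K>0$ on $[b_0,1)$. The right side of~\eqref{log-derivative} at $b_0$ is less than $3.78$, whereas $I'(b_0)/I(b_0)>3.79$. So $K'$ jumps down at $b_0$, and $K$ is concave.

The expression in parentheses in~\eqref{log-derivative} decreases with $a$. At $a=0.71$ we have $z<1.35$, so the expression is greater than $-0.13+0.16/1.19>0$. Thus $K'>0$ on $(0,0.71)$.
\end{proof}

\begin{remark}\label{example}
The conformal harmonic map
\[
   (t,\theta)\mapsto(2\sinh t\;e^{i\theta},\ \cosh 2t\;e^{2i\theta})\in\CC^2
\]
is invariant under $(t,\theta)\mapsto(-t,\theta+\pi)$. It parametrizes a well-known minimal M\"obius strip in $\RR^4$; see~\cite{fraser-schoen}. The portion where $\sinh^2t\le1/2$ is bounded by the curve $(\sqrt2\,e^{i\theta},2e^{2i\theta})$. That curve has speed $\sqrt{18}$ and acceleration of norm $\sqrt{66}$. Hence
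\[
   3.42\pi\le\kappa_n\le2\pi\sqrt{11/3}<3.83\pi \qquad (n\ge4).
\]
\end{remark}

\section{Boundary Singularities}

White~\cite{white} showed that there is a nonempty open set of surfaces in $\RR^3$ whose mean curvature flows develop boundary singularities modeled on smooth non-orientable shrinkers. His linking number argument, combined with Theorem~\ref{main-3}, gives an explicit condition for boundary singularities. We use his terminology, and the theorem numbers of the arXiv version of~\cite{white}.

\begin{corollary}\label{flow}
Let $M\subset\RR^3$ be a smoothly embedded M\"obius strip whose boundary $\Gamma$ has total curvature at most $3.615\pi$. Then every standard Brakke flow $t\in[0,\infty)\mapsto M(t)$ with boundary $\Gamma$ and with $M(0)=M$ has a boundary singularity.
\end{corollary}

\begin{proof}
By~\cite[Theorems~6 and~8]{white}, the entropy satisfies
\[
   e(M(t);\Gamma)\le\frac{\area(M)}{4\pi t}+\frac{\tc(\Gamma)}{2\pi},
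\]
which is less than $1.9$ for large $t$. A standard flow of bounded area whose entropy stays below a constant less than $2$ converges smoothly, as $t\to\infty$, to an embedded minimal surface~\cite[Theorem~9]{white}. By Theorem~\ref{main-3}, that surface is a disk.

Consider the linking number of $\Gamma$ with a nearby parallel curve in the surface. It is nonzero for a M\"obius strip and zero for a disk, and it is constant along a flow without boundary singularities~\cite[Proposition~12 and Lemma~14]{white}. So there must be a boundary singularity.
\end{proof}

\appendix

\section{Gaussian Perimeter of Symmetric Sets}\label{appendix}

Throughout the appendix, $J$ is the function~\eqref{gauss-J} and $c=3/\sqrt2$. For $k\ge1$, let $w_k$ be the probability density on $(0,\infty)$ that is proportional to $r^{k-1}e^{-r^2/2}$.

\begin{lemma}\label{chi-lemma}
Suppose that the point $r$ divides the mass of $w_k$ into the parts $a$ and $1-a$, in either order. Then $w_k(r)\ge J(a)$.
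\end{lemma}

\begin{proof}
First let $k=1$. Then $w_1(r)$ is $I(a)$ or $I(1-a)$. Since $I$ is increasing, it suffices to show that
\[
   g(b):=I(b)-c\,b(1-b)\ge0.
\]
We have $g''=2c-1/I$. So $g$ is concave on $(0,b']$ and convex on $[b',1]$, where $I(b')=1/(2c)<0.24$. By~\eqref{table},
\[
   b'<b_0, \qquad g(b_0)>0.011, \qquad |g'(b_0)|=|1.3-c(1-2b_0)|<0.001.
\]
Hence $g>0$ on $[b',1]$ by convexity. Since $g(0+)=0$, concavity gives $g\ge0$ on $(0,b']$.

Now let $k\ge2$. Write
\[
   w_k(s)=D\exp\big(-r_0^2\,\Phi(s/r_0)\big), \qquad r_0=\sqrt{k-1}, \qquad \Phi(x)=\frac{x^2-1}2-\log x.
\]
With $\ell=(k-1)/2$, the maximum value of $w_k$ is
\[
   D=\frac{\sqrt2\,\ell^\ell e^{-\ell}}{\Gamma(\ell+\frac12)},
\]
where $\Gamma$ here denotes the gamma function. By the classical inequality $(\log\Gamma)'(\ell+\frac12)>\log\ell$, this decreases with $\ell$. So by Stirling's formula,
\begin{equation}\label{D-bounds}
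   \pi^{-1/2}\le D\le e^{-1/2}.
\end{equation}

The function $(\Phi')^2/\Phi$ is decreasing on $(0,\infty)$. Indeed, its derivative is
\[
   \frac{\Phi'\,\big(2\Phi\Phi''-(\Phi')^2\big)}{\Phi^2},
\]
and $2\Phi\Phi''-(\Phi')^2$ vanishes at $1$ and has derivative $2\Phi\Phi'''\le0$.

Define $\rho(s)\ge1$ by $\Phi(\rho(s))=r_0^2\,\Phi(x)$, where $x=s/r_0$. Since $r_0\ge1$, we have $\rho\ge x$. Therefore, for $s\ne r_0$,
\[
   \rho'(s)^2=\frac{\Phi'(x)^2/\Phi(x)}{\Phi'(\rho)^2/\Phi(\rho)}\ge1.
\]
Let $b$ be the mass on the side of $r$ away from $r_0$. (If $r=r_0$, take either side.) Using $\rho$ as the variable of integration gives
\[
   b\le D\int_{\rho(r)}^\infty\rho\,e^{(1-\rho^2)/2}\,d\rho=\frac{w_k(r)}{\rho(r)}.
\]
Thus $y:=w_k(r)/b$ satisfies $y\ge\rho(r)\ge1$, and so
\[
   b=\frac{De^{-\Phi(\rho(r))}}y\ge\frac{De^{-\Phi(y)}}y=De^{(1-y^2)/2}.
\]
By~\eqref{D-bounds}, we conclude that
\begin{equation}\label{hazard}
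   b\le D<\frac23 \quad\text{and}\quad y^2\ge1-\log(\pi b^2).
\end{equation}

The function $1-\log(\pi b^2)-\frac92(1-b)^2$ has derivative $-(3b-1)(3b-2)/b$. Its minimum on $(0,2/3]$ is therefore its value $\log(9/\pi)-1>0$ at $b=1/3$. So by~\eqref{hazard},
\[
   w_k(r)\ge c\,b(1-b)=c\,a(1-a).
\]

Finally, suppose that $a<b_0$. Then $b=a$, since $b<2/3$. By~\eqref{hazard}, it suffices to show that
\begin{equation}\label{last}
   \eta^2+\log(\pi b^2)\le1 \quad\text{for $b\le b_0$,} \qquad\text{where $\eta=I(b)/b$}.
\end{equation}
Regard $b$ and $\eta$ as functions of $s=I'(b)\in[1.3,\infty)$. Then $(\log b)'=-\eta$ and $\eta'=\eta(\eta-s)$. We have $\eta'<1$, because $1-\eta(\eta-s)$ is the variance of a standard normal variable conditioned to exceed $s$. So the left side of~\eqref{last} has derivative $2\eta(\eta'-1)<0$. By~\eqref{table}, its value at $s=1.3$ is less than $0.996$.
\end{proof}

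\begin{proposition}\label{gauss-proposition}
If $E\subset\RR^n$ is a symmetric region with nonempty, compact, smooth boundary, then its Gaussian perimeter is at least $J(\mu(E))$.
\end{proposition}

\begin{proof}
We use Viana's solution of the isoperimetric problem in real projective space~\cite[Corollary~1.3]{viana}. It states that, among symmetric regions of a given volume in a round sphere, the least perimeter is attained by a region bounded by a hypersurface $\{x_1^2+\dots+x_k^2=\text{constant}\}$. We pass from spheres to Gauss space in the classical way, as in~\cite{borell}.

Let $E_d$ be the intersection of $E\times\RR^{d-n}$ with the sphere of radius $\sqrt d$ in $\RR^d$. With respect to the uniform probability measure on that sphere, the measure $a_d$ and the perimeter $P_d$ of $E_d$ tend to $\mu(E)$ and $P(E)$ as $d\to\infty$.

By Viana's theorem, $P_d\ge W_d(r_d)$, where $W_d$ is the probability density on $(0,\pi\sqrt d/2)$ proportional to
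\[
   \sin^{k-1}(r/\sqrt d)\,\cos^{d-k-1}(r/\sqrt d)
\]
for some $k=k(d)$, and where $r_d$ divides its mass into $a_d$ and $1-a_d$. Interchanging $k$ and $d-k$ if necessary, we may assume that $k\le d/2$.

After passing to a subsequence, either $k$ is constant or $k\to\infty$. In the first case, $W_d$ converges to $w_k$. In the second case, translate $W_d$ so that its maximum is at $0$. Then $-(\log W_d)''\to2$ uniformly on bounded intervals, so $W_d$ converges to $\pi^{-1/2}e^{-r^2}$. In both cases, log-concavity controls the tails, so the convergence is in $L^1$ as well as locally uniform.

The density $\pi^{-1/2}e^{-r^2}$ is also the limit of translates of $w_k$ as $k\to\infty$, so it too satisfies the conclusion of Lemma~\ref{chi-lemma}. Hence in either case
\[
   P(E)\ge\lim_{d\to\infty} W_d(r_d)\ge J(\mu(E)). \qedhere
\]
\end{proof}

\end{document}
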